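\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wt}{{\mathrm{wt}}}
\newenvironment{prf}{\noindent{\it Proof\/}:}{$\;\square$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title[$E_6$ and products of Macdonald polynomials]
{The quantum group of type $E_6$ and products of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We attach a unitary representation of the quantum group of type $E_6$
to every skew diagram with columns of length at most three. The skew
Macdonald polynomial in three variables with $t=q^4$ is a diagonal
matrix element of this representation. It follows that, for $t=q^4$,
the product $P_\lambda P_\mu$ has non-negative structure constants
whenever $\mu$ has at most three rows, for any $\lambda$ and any number
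of variables. The same holds for Jack polynomials with parameter $1/4$.
\end{abstract}

\section{Introduction}
The Macdonald polynomials $P_\lambda(x;q,t)$ \cite{M} form a basis of
the ring of symmetric functions. Their structure constants, defined by
\[
P_\lambda P_\mu=\sum_\nu f^\nu_{\lambda\mu}(q,t)\,P_\nu,
\]
reduce to the Littlewood--Richardson coefficients at $t=q$. In the limit
$q=t^\alpha$, $t\to1$ they become the structure constants of the Jack
polynomials with parameter $\alpha$.

Stanley \cite{St} conjectured in 1989 that the latter, suitably
normalized, are polynomials in $\alpha$ with non-negative integer
coefficients. Even the weaker statement that they are non-negative for
$\alpha>0$ is open, and so is its analogue for $0<q,t<1$. The classical
source of positivity is the theory of spherical functions. It applies,
in any number of variables, for $\alpha=2,1,1/2$, which correspond to
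real, complex and quaternionic matrices. For the octonionic value
$\alpha=1/4$ it applies only if all of $\lambda,\mu,\nu$ have at most
three rows, since the series of symmetric spaces ends with $E_6/F_4$.

We show here that at the octonionic value it is enough to restrict one
of the factors. Our main result, Theorem \ref{tmain}, is that
\[
f^\nu_{\lambda\mu}(q,q^4)\geq0,\qquad 0<q<1,
\]
if $\mu$ has at most three rows, with no condition on $\lambda$ and
$\nu$. In particular all structure constants in four variables are
non-negative at $t=q^4$ and at $\alpha=1/4$, although no symmetric space
has a root system of type $A_3$ with multiplicity $8$. This is a special
case of the positivity problem: we do not treat general values of the
parameters, nor Stanley's statement on coefficients.

The quantum group does not act on the variables $x$. It acts on a space
built from the columns of the skew diagram $\nu/\lambda$, in which the
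semistandard tableaux with entries $1,2,3$ label a small part of an
orthonormal basis. The square roots of Macdonald's tableau weights are
the coordinates of a spherical vector in this space. Up to positive
factors, the structure constants are the squared lengths of its
isotypic components.

We end the introduction with some remarks on earlier work. For Jack
polynomials as spherical functions see \cite[Ch.~VII]{M} and \cite{FK}.
The quantum version is due to Noumi \cite{No} and, for a class of spaces
including $E_6/F_4$, to Letzter \cite{Le}. Our Proposition \ref{pid} is
a form of this last case; we prove it directly to avoid a comparison of
conventions. For general parameters, positivity is visible in the Pieri
rules \cite{St,M} and in product formulas such as those of Naqvi
\cite{Na}. Yip \cite{Y} gave a formula for all structure constants,
which does not display their sign. For recent work on Stanley's
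conjectures see \cite{Mi,Re}.

Our modules are modelled on those obtained by fusion \cite{KRS} of
evaluation representations: the skew representations of type $A$
\cite{Ch,NT}, the snake modules of Mukhin and Young \cite{MY}, and the
resonant tensor products of \cite{FFJMM}. The idea of reading off matrix
elements from the residues of rational functions attached to basis
vectors comes from this theory. We use minuscule posets as in
\cite{P,Ste,W}. For straight shapes, constructions of this kind for the
Lie algebra $E_6$ were given by Donnelly, Dunkum and White \cite{DDW}.
We check the defining relations by hand, so that no quantum affine
algebra is needed.

\section{The quantum group of type $E_6$ and spherical vectors}
In this section we fix the notation and introduce the functions
attached to spherical vectors.

Fix $0<q<1$, put $v=q^{1/2}$, and let
$[a]=(v^a-v^{-a})/(v-v^{-1})$ for real $a$. This is an odd function,
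positive for $a>0$. We number the nodes of the Dynkin diagram as follows:
\[
\begin{array}{ccccccccc}
1&-&3&-&5&-&4&-&2\\
 & & & &|& & & & \\
 & & & &6& & & &
\end{array}
\]
Let $\alpha_i$ be the simple roots, $a_{ij}=(\alpha_i,\alpha_j)$ the
Cartan matrix and $\omega_i$ the fundamental weights. The weights
\[
\epsilon_1=\omega_1,\qquad\epsilon_2=\omega_2-\omega_1,\qquad
\epsilon_3=-\omega_2
\]
have sum zero and satisfy $(\epsilon_i,\epsilon_j)=2\delta_{ij}-2/3$.
They span the lattice $\Lambda=\Z\omega_1+\Z\omega_2$. We write
$y_i=e^{\epsilon_i}$ in the group algebra of $\Lambda$, so that
$y_1y_2y_3=1$.

Let $L(\gamma)$ be the simple module of highest weight $\gamma$ over the
real quantum group $U_v(E_6)$. It has a non-degenerate symmetric
bilinear form for which the weight spaces are orthogonal and the
generators $E_i$, $F_i$ are adjoint. It is finite dimensional exactly
when $\gamma$ is dominant, and its character is then the classical one
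\cite{J}.

\medskip
\noindent{\bf Definition.} A {\em unitary module} is a finite
dimensional Euclidean space with an orthogonal decomposition
$W=\oplus_\delta W[\delta]$ over the weight lattice, and operators
$E_i:W[\delta]\to W[\delta+\alpha_i]$ with transposes $F_i$, such that
\begin{equation}\label{eEF}
E_iF_j-F_jE_i=\delta_{ij}\,[(\delta,\alpha_i)]\qquad\mbox{on }W[\delta].
\end{equation}

\begin{lemma}\label{lunit}
A unitary module is an orthogonal direct sum of modules $L(\gamma)$. The
inner product on each summand is determined by $\gamma$ up to a factor.
\end{lemma}
\begin{prf}
The orthogonal complement of a graded invariant subspace is graded and
invariant. So we may assume that $W$ is simple. Let $w$ be a unit vector
of maximal weight $\gamma$. Then $W$ is spanned by the vectors
$F_{i_1}\cdots F_{i_m}w$, and (\ref{eEF}) determines their inner
products. The same computation is valid in $L(\gamma)$. Hence both
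spaces are the quotient of the free span of these monomials by the
radical of the same form.
\end{prf}

\noindent{\bf Definition.} Let $X_1=E_3E_5E_4E_6E_5E_3$ and
$X_2=E_4E_5E_3E_6E_5E_4$. A vector $w$ of a unitary module is
{\em spherical} if
\[
E_jw=F_jw=0\quad(j=3,4,5,6),\qquad F_iw=X_iE_iw\quad(i=1,2).
\]
If $w_\delta$ are the weight components of $w$, we set
$\Phi_w=\sum_\delta\|w_\delta\|^2e^\delta$.
\medskip

The operators $E_j,F_j$ with $j\geq3$ annihilate every component of a
spherical vector. By (\ref{eEF}) its weights therefore lie in $\Lambda$,
and $\Phi_w$ is a Laurent polynomial in $y_1,y_2,y_3$.

\begin{lemma}\label{lsph}
A simple unitary module $L(\gamma)$ has at most one non-zero spherical
vector $w$, up to a factor. If it has one, then $\gamma\in\Lambda$. The
functions $\phi_\gamma=\Phi_w/\|w\|^2$ obtained in this way are linearly
independent.
\end{lemma}
\begin{prf}
Give the weight $\delta$ the degree $(\delta,\omega_1+\omega_2)$. Then
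$E_1,E_2$ have degree $1$, $F_1,F_2$ have degree $-1$, and the other
generators have degree $0$. Thus the component of lowest degree of a
non-zero spherical vector is annihilated by all $F_i$, so it is a lowest
weight vector. This proves uniqueness. The lowest weight lies in
$\Lambda$, and so does $\gamma$, because the longest element of the Weyl
group exchanges $\omega_1$ and $-\omega_2$. Finally, the term of lowest
degree in $\phi_\gamma$ is a single monomial, which determines $\gamma$.
\end{prf}

The projections of a spherical vector to the summands in Lemma
\ref{lunit} are spherical, and $\Phi_w$ is additive over these summands.
This gives the following statement.

\begin{corollary}\label{cpos}
If $w$ is a spherical vector of a unitary module $W$, then
$\Phi_w=\sum_\gamma\|w^\gamma\|^2\phi_\gamma$. Here $w^\gamma$ runs over
the non-zero isotypic components of $w$, and $\gamma$ is the
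corresponding highest weight.
\end{corollary}

\section{Modules associated to skew diagrams}

Let $H$ be the set of $16$ elements, each with a {\em colour} in
$\{1,\dots,6\}$ and a {\em height} $h$, given by the following table of
colours:
\[
\begin{array}{l|ccccccccccc}
\mbox{height}&0&1&2&3&4&5&6&7&8&9&10\\ \hline
\mbox{lower block}&1&3&5&4,6&5&3&1& & & & \\
\mbox{upper block}& & & & &2&4&5&3,6&5&4&2
\end{array}
\]
We order $H$ by letting $y$ cover $x$ if their colours are adjacent in
the Dynkin diagram and $h(y)=h(x)+1$. The lower block is an ideal, that
is, a subset closed downwards. Let $H^*$ be obtained from $H$ by
exchanging the colours $1\leftrightarrow2$ and $3\leftrightarrow4$. A
block is of {\em type} $i$ if its bottom and top elements have colour
$i$. The simple roots of a block of type $i$ add up to
$\epsilon_i-\epsilon_{i+1}$.

The weight $\wt(I)$ of an ideal $I$ of $H$ is $\omega_1$ minus the sum
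of the simple roots of its elements. For $H^*$ we use $\omega_2$ in
place of $\omega_1$. An element is {\em active} for $I$, with sign $+1$,
if it is minimal in the complement of $I$. It is active with sign $-1$
if it is maximal in $I$. We need two standard properties, see the
Appendix.
\begin{enumerate}
\item[(H1)] Elements of the same colour form a chain.
\item[(H2)] An ideal $I$ has at most one active element of colour $i$.
Its sign is $(\wt(I),\alpha_i)$, and this number is zero if there is no
such element.
\end{enumerate}

Let $D=\nu/\lambda$ be a skew diagram whose columns have length at most
$3$. Call a column {\em movable} if its length is $1$ or $2$. To a
movable column $j$ we attach a copy $H^j$ of $H$ or $H^*$, respectively,
with all heights increased by
\[
s_j=2j-4(\lambda'_j+\nu'_j).
\]
As usual, a prime denotes the conjugate partition. For movable columns
$j<k$ put $d(j,k)=(\lambda'_j-\lambda'_k)+(\nu'_j-\nu'_k)$. This integer
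is non-negative, it is even exactly when the two columns have the same
length, and
\begin{equation}\label{eshift}
s_k-s_j=2(k-j)+4d(j,k).
\end{equation}

If $x\in H^j$, and $H^{j+1}$ has an element of the same colour and of
height $h(x)+2$, we denote that element by $x^+$. Comparing
(\ref{eshift}) with the table, we find three cases.
\begin{enumerate}
\item[(a)] If $d(j,k)=0$, then iterating $x\mapsto x^+$ gives an
isomorphism of $H^j$ onto $H^k$.
\item[(b)] If $d(j,k)=1$, then iterating $x\mapsto x^+$ gives an
isomorphism of the upper block of $H^j$ onto the lower block of $H^k$.
It is not defined on the lower block. If $y$ lies in the upper block of
$H^k$ and $x\in H^j$ has the same colour, then $h(y)>h(x)+2(k-j)$.
\item[(c)] If $d(j,k)\geq2$, then $h(y)\geq h(x)+4$ for all $x\in H^j$
and $y\in H^k$ of the same colour.
\end{enumerate}
In (a) and (b), every column between $j$ and $k$ occupies the same rows
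as one of these two, so it is movable. In (c), if $d$ is even, then
$s_k-s_j\geq10$, while heights of equal colour in $H$ differ by at most
$6$. If $d$ is odd, then $s_k-s_j\geq14$.

\medskip
\noindent{\bf Definition.} A {\em state} is a subset $I$ of the disjoint
union of the $H^j$ such that each $I^j=I\cap H^j$ is an ideal, and
$x\in I$ implies $x^+\in I$ whenever $x^+$ exists. Its weight is
$\sum_j\wt(I^j)$. Its active elements are those of the ideals $I^j$. An
active element is {\em free} if adding it to $I$, or removing it from
$I$, produces a state.
\medskip

Unions and intersections of states are states.

\begin{lemma}\label{lsep}
Let $x\in H^j$ and $y\in H^k$, $j<k$, be active elements of the same
colour of a state $I$. Then $h(y)\geq h(x)+2$, with equality only if
$y=x^+$.
\end{lemma}
\begin{prf}
Case (c) is clear. In cases (a) and (b) let $\pi$ be the isomorphism
described there. It raises heights by $2(k-j)$, its domain is closed
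upwards and its image is an ideal. It suffices to show that
$h(y)\geq h(x)+2(k-j)$. If this fails, then $y=\pi(z)$ with
$h(z)<h(x)$, and $z<x$ by (H1). Elements of equal colour do not cover
each other, so there is $u$ with $z<u<x$. Since $x$ is active, $u\in I$,
and therefore $\pi(u)\in I$. But $\pi(u)>y$, so $y$ is not active.
\end{prf}

For a state $I$, a movable column $k$ and a colour $i$ we define a
function of a real variable $p$. If $I^k$ has an active element $y$ of
colour $i$, with sign $\sigma$, let
\[
\Psi^I_{k,i}(p)=\frac{[\frac12(p-h(y))+\sigma]}{[\frac12(p-h(y))]}\,.
\]
Otherwise let $\Psi^I_{k,i}=1$. For an active element $x\in H^j$ of
colour $i$ put
\[
A(I,x)=\prod_{k\neq j}\Psi^I_{k,i}(h(x)).
\]
This number is finite by Lemma \ref{lsep}. The product involves only the
columns other than $j$, so it does not change when $x$ is added or
removed.

\begin{lemma}\label{lfree}
We have $A(I,x)>0$ if $x$ is free, and $A(I,x)=0$ otherwise.
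\end{lemma}
\begin{prf}
By Lemma \ref{lsep}, each non-trivial factor is of the form
$[a+\sigma]/[a]$ with $|a|\geq1$. It is positive unless $a=-\sigma$, in
which case it is zero. So $A(I,x)\geq0$, and it vanishes in exactly two
situations: either $x^+$ is active with sign $+1$, or $x=y^+$ and $y$ is
active with sign $-1$. In the first, $x^+\notin I$, so $x$ is not in $I$
and cannot be added. In the second, $y\in I$, so $x$ is in $I$ and
cannot be removed.

Conversely, suppose that $x$ is not free. If $x\notin I$, then $x^+$
exists and is not in $I$. Every element below $x^+$ is of the form $z^+$
with $z<x$. Such a $z$ lies in $I$, hence so does $z^+$. Thus $x^+$ is
active with sign $+1$. If $x\in I$, then $x=y^+$ with $y\in I$. For
every $z>y$ the element $z^+$ exists and lies above $x$. Hence
$z^+\notin I$ and $z\notin I$. Thus $y$ is active with sign $-1$.
\end{prf}

\begin{lemma}\label{lchange}
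If an element $y\in H^k$ of colour $l$ is added to $I$, then
$\Psi^I_{k,i}(p)$ is multiplied by
\[
\frac{[\frac12(p-h(y)-a_{il})]}{[\frac12(p-h(y)+a_{il})]}\,,
\]
which is understood as $1$ if $a_{il}=0$.
\end{lemma}
\begin{prf}
If $i=l$, the sign of $y$ changes from $+1$ to $-1$. If $a_{il}=0$, the
active elements of colour $i$ are not affected. If $a_{il}=-1$, then
$(\wt(I^k),\alpha_i)$ increases by one, and (H2) leaves two
possibilities. Either an active element of sign $-1$ ceases to be
active; it is then covered by $y$ and has height $h(y)-1$. Or an element
becomes active with sign $+1$; it then covers $y$ and has height
$h(y)+1$. In each case we obtain the stated factor.
\end{prf}

\begin{thm}\label{tmod}
Let $W(D)$ be the Euclidean space with an orthonormal basis $e_I$
labelled by the states, graded by their weights. Let
\[
F_i\,e_I=\sum_x\sqrt{A(I,x)}\;e_{I\cup x},
\]
where $x$ runs over the free elements of colour $i$ outside $I$, and let
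$E_i$ be the transpose of $F_i$. Then $W(D)$ is a unitary module.
\end{thm}
\begin{prf}
We must check (\ref{eEF}). Consider first a diagonal entry of
$E_iF_i-F_iE_i$. Let the active elements of colour $i$ of $I$ have
heights $2a_1,\dots,2a_m$ and signs $\sigma_1,\dots,\sigma_m$. The
heights are distinct by Lemma \ref{lsep}. By Lemma \ref{lfree} we may
sum over all active elements instead of the free ones, so the entry is
\[
\sum_r\sigma_r\prod_{s\neq r}\frac{[a_r-a_s+\sigma_s]}{[a_r-a_s]}
=[\sigma_1+\dots+\sigma_m].
\]
This identity is the residue theorem for the form
\[
\frac{dz}z\,\prod_s\frac{v^{\sigma_s}z-v^{-\sigma_s}z_s}{z-z_s}\,,
\qquad z_s=v^{2a_s}.
\]
By (H2) the right-hand side is $[(\wt(I),\alpha_i)]$, as required. For
$i\neq l$ the diagonal entries of $E_lF_i$ and $F_iE_l$ vanish.

An off-diagonal entry of $E_lF_i$ or $F_iE_l$ leads from a state
$J\cup y$ to a state $J\cup x$, where $x\neq y$ have colours $i$ and $l$
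and are not in $J$. The intersection $J$ and the union $J\cup x\cup y$
are states as well. The two entries are the positive square roots of
\[
A(J\cup y,x)\,A(J\cup x,y)\qquad\mbox{and}\qquad A(J,x)\,A(J,y).
\]
If $x$ and $y$ belong to the same column, these products agree factor by
factor. Otherwise put $a=h(x)-h(y)$. By Lemma \ref{lchange},
\[
\frac{A(J\cup y,x)}{A(J,x)}
=\frac{[\frac12(a-a_{il})]}{[\frac12(a+a_{il})]}\,,\qquad
\frac{A(J\cup x,y)}{A(J,y)}
=\frac{[\frac12(-a-a_{il})]}{[\frac12(-a+a_{il})]}\,.
\]
Both ratios are finite and non-zero by Lemma \ref{lfree}, and their
product is $1$.
\end{prf}

\noindent{\bf Example.} If $D$ is a row of length $k$, a state is a
chain $I^1\subseteq\dots\subseteq I^k$ of ideals of $H$. By a theorem of
Seshadri, recalled in the Appendix, $W(D)$ has the character of
$L(k\omega_1)$.

\section{Skew Macdonald polynomials}
From now on $t=q^4$. We use two formulas from \cite[VI.6, VI.7]{M}. The
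first is
\begin{equation}\label{eskew}
P_{\nu/\lambda}=\sum_\mu\frac{b_\lambda b_\mu}{b_\nu}\,
f^\nu_{\lambda\mu}\,P_\mu,
\qquad b_\lambda=\langle P_\lambda,P_\lambda\rangle^{-1}>0.
\end{equation}
The second is the tableau formula
\[
P_{\nu/\lambda}(y_1,y_2,y_3)=\sum_T\psi_T\,y_1^{m_1}y_2^{m_2}y_3^{m_3}.
\]
The sum is over the semistandard tableaux of shape $\nu/\lambda$ with
entries $1,2,3$, and $m_i$ is the number of entries $i$. The weight
$\psi_T$ is the product of the Pieri coefficients $\psi_{\kappa/\xi}$ of
the three horizontal strips of $T$. Since
$\psi_{\kappa/\xi}(q,t)=\psi'_{\kappa'/\xi'}(t,q)$, Macdonald's formula
for vertical strips gives, at $t=q^4$,
\begin{equation}\label{epsi}
\psi_{\kappa/\xi}=\prod B\bigl(l-k+4(\xi'_k-\xi'_l)\bigr),\qquad
B(u)=\frac{[u-1][u-3]}{[u][u-4]}\,.
\end{equation}
The product is over the pairs of columns $k<l$ such that $l$ meets the
strip $\kappa/\xi$ and $k$ does not. All arguments are at least $5$, so
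$\psi_T>0$. Note that $B(4-u)=B(u)$.

We now regard tableaux as states. To the fillings $1$, $2$, $3$ of a
column of length one we assign the empty ideal, the lower block and the
whole of $H^j$. We do the same for the fillings $(1,2)$, $(1,3)$,
$(2,3)$ of a column of length two. Then replacing an entry $i$ by $i+1$
amounts to adding the block of type $i$. If this entry lies in row $r$
and column $j$, call $c=j-4r$ its {\em content}. By the definition of
$s_j$, the bottom and top elements of the block have heights
\begin{equation}\label{eheight}
2c+4i\qquad\mbox{and}\qquad 2c+4i+6.
\end{equation}

In this way a filling $T$ of $D$ with strictly increasing columns gives
a union of blocks $I(T)$, of weight $\sum m_i\epsilon_i$. It is a state
exactly when $T$ is semistandard. Indeed, two adjacent columns can
violate the row condition only if both are movable and $d\leq1$. For
$d=0$ the row condition is the inclusion of ideals. For $d=1$ there are
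two configurations. If a single box lies to the left of the bottom box
of a column of length two, the condition is that an entry $3$ on the
left forces an entry $3$ on the right. If a single box lies to the right
of the top box, the condition is that a top entry $2$ forces an entry at
least $2$ on the right. In both cases it says that the upper block on
the left requires the lower block on the right, as in (b).

\begin{thm}\label{tsph}
The vector
\[
\Omega_D=\sum_T\sqrt{\psi_T}\;e_{I(T)}\in W(D)
\]
is spherical, and $\Phi_{\Omega_D}=P_{\nu/\lambda}(y_1,y_2,y_3)$.
\end{thm}

The second assertion is the tableau formula. For the first we need to
know how $\psi_T$ changes when one entry is increased.

\begin{lemma}\label{lratio}
Let $T$ and $T'$ be semistandard, with $T'$ obtained from $T$ by
replacing $i$ by $i+1$ in column $j$. Let $C_+$ be the set of the other
columns containing $i$ but not $i+1$, and $C_-$ the set of those
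containing $i+1$ but not $i$. For $k\in C_+\cup C_-\cup\{j\}$ let $c_k$
be the content of this entry. Then
\[
\frac{\psi_{T'}}{\psi_T}
=\prod_{k\in C_+}B(c_k-c_j)\prod_{k\in C_-}B(c_j-c_k)^{-1}.
\]
\end{lemma}
\begin{prf}
Let $\xi$ be the union of $\lambda$ and the boxes with entries less than
$i$. Put $c_k=k-4(\xi'_k+1)$ for every column $k$; this agrees with the
notation of the lemma. Only the strips of the entries $i$ and $i+1$
change. By (\ref{epsi}), the product of their Pieri coefficients is a
product over pairs of columns $k<l$. The factor of a pair depends on
$n=c_l-c_k$ and on which of the entries $i,i+1$ the two columns contain:
\[
\begin{array}{c|cccc}
k\;\backslash\;l&\emptyset&\{i\}&\{i+1\}&\{i,i+1\}\\ \hline
\emptyset&1&B(n)&B(n)&B(n)B(n-4)\\
\{i\}&1&1&B(n+4)&B(n)\\
\{i+1\}&1&B(n)&1&B(n)\\
\{i,i+1\}&1&1&1&1
\end{array}
\]
Column $j$ passes from $\{i\}$ to $\{i+1\}$. Its factor with a column
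containing both entries or neither does not change. With a column
$k<j$, put $u=c_j-c_k$. The factor is multiplied by $B(u+4)=B(-u)$ if
$k\in C_+$, and by $B(u)^{-1}$ if $k\in C_-$. With a column $k>j$ and
the same $u$, it is multiplied by $B(-u)$ if $k\in C_+$, and by
$B(4-u)^{-1}=B(u)^{-1}$ if $k\in C_-$.
\end{prf}

We turn to the proof of Theorem \ref{tsph}. The active elements of a
union of blocks are bottom or top elements of blocks, so their colours
are $1$ or $2$. Hence $E_j$ and $F_j$ annihilate $\Omega_D$ for
$j\geq3$.

Let $i\in\{1,2\}$. A column of $T$ has an active element of colour $i$
and sign $+1$ exactly when it contains $i$ but not $i+1$. This element
is the bottom of the block of type $i$. The sign $-1$ occurs exactly
when the column contains $i+1$ but not $i$, and the element is then the
top of that block. The map $x\mapsto x^+$ sends blocks onto blocks. So
such an element is free if and only if the whole block can be added or
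removed, that is, if and only if the entry can be changed within the
class of semistandard tableaux.

It follows that $F_i\Omega_D$ and $E_i\Omega_D$ are both sums over the
pairs $(T,T')$ of Lemma \ref{lratio}. If $x$ and $x'$ are the bottom and
top of the block $I(T')\setminus I(T)$, the corresponding terms are
\[
\sqrt{\psi_T\,A(I(T),x)}\;e_{I(T)\cup x}\qquad\mbox{and}\qquad
\sqrt{\psi_{T'}\,A(I(T'),x')}\;e_{I(T')\setminus x'}.
\]
The six factors of $X_i$ remove the six inner elements of the block one
after the other. Each step has coefficient $1$, since the other columns
have no active elements of colour $\geq3$. Thus
$X_i\,e_{I(T')\setminus x'}=e_{I(T)\cup x}$.

It remains to compare the coefficients. Put $u=c_j-c_k$. By
(\ref{eheight}), the contribution of column $k$ to the quotient
$A(I(T),x)/A(I(T'),x')$ is
\begin{eqnarray*}
\frac{[u+1]}{[u]}\cdot\frac{[u+3]}{[u+4]}=B(-u)&&\mbox{if }k\in C_+,\\
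\frac{[u-4]}{[u-3]}\cdot\frac{[u]}{[u-1]}=B(u)^{-1}&&\mbox{if }k\in C_-,
\end{eqnarray*}
and $1$ for the remaining columns. By Lemma \ref{lratio} the quotient
equals $\psi_{T'}/\psi_T$. Hence $F_i\Omega_D=X_iE_i\Omega_D$, and the
theorem is proved.

\section{Spherical functions and structure constants}
So far we know that skew Macdonald polynomials in three variables are
non-negative combinations of the functions $\phi_\gamma$. We now
identify these functions, by comparing two opposite triangularity
properties.

For a partition $\eta$ with at most three parts let
\[
\bar\eta=\sum_i\eta_i\epsilon_i
=(\eta_1-\eta_2)\,\omega_1+(\eta_2-\eta_3)\,\omega_2.
\]
For $\gamma,\delta\in\Lambda$ write $\gamma\preceq\delta$ if
$(\gamma,\omega_i)\leq(\delta,\omega_i)$ for $i=1,2$. This is a partial
order. On partitions of a fixed size the map $\eta\mapsto\bar\eta$ is
injective, and $\preceq$ is the dominance order.

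\begin{proposition}\label{pid}
The function $\phi_{\bar\eta}$ is defined for every such $\eta$, and it
equals $P_\eta(y_1,y_2,y_3)/P_\eta(1,1,1)$.
\end{proposition}
\begin{prf}
Every weight of $W(\eta)$ is obtained from $\bar\eta$ by subtracting
simple roots. So by Theorem \ref{tsph} and Corollary \ref{cpos},
\begin{equation}\label{elow}
P_\eta\in{\mathrm{span}}\{\phi_\gamma:\gamma\preceq\bar\eta\}.
\end{equation}

Next let $D$ consist of three rows of lengths $\eta_1,\eta_2,\eta_3$
having no column in common. Columns of different rows are in case (c).
So a state of $D$ is a triple of states of the rows, and $W(D)$ has the
character of the classical tensor product
\[
L(\eta_1\omega_1)\otimes L(\eta_2\omega_1)\otimes L(\eta_3\omega_1).
\]
Let $\gamma\in\Lambda$ be a highest weight of this product. We claim
that $\gamma\succeq\bar\eta$. We use that a highest weight of
$L(\delta)\otimes W$ is the sum of $\delta$ and a weight of $W$, and
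that the lowest weight of $L(k\omega_1)$ is $k\epsilon_3$. This gives at
once
\[
(\gamma,\omega_1)\geq
(\eta_1\epsilon_1+(\eta_2+\eta_3)\epsilon_3,\,\omega_1)
=(\bar\eta,\omega_1).
\]
The product of the first two factors is generated by the tensor product
of a highest and a lowest weight vector. Hence each of its constituents
$L(\delta)$ has the weight $\eta_1\epsilon_1+\eta_2\epsilon_3$. The
simple reflections labelled by the upper block of $H$ fix $\epsilon_1$
and carry $\epsilon_2$ to $\epsilon_3$. So $L(\delta)$ also has the
weight $\eta_1\epsilon_1+\eta_2\epsilon_2$. If $L(\gamma)$ occurs in
$L(\delta)\otimes L(\eta_3\omega_1)$, we conclude that
\[
(\gamma,\omega_2)\geq(\delta+\eta_3\epsilon_3,\,\omega_2)
\geq(\bar\eta,\omega_2).
\]
This proves the claim.

Thus $P_D$ lies in the span of finitely many $\phi_\gamma$ with
$\gamma\succeq\bar\eta$, and this finite set does not depend on the
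positions of the rows. Let the horizontal distances between the rows
tend to infinity. Every tableau is reached from the tableau $T_0$ filled
with ones by the moves of Lemma \ref{lratio}. Since $B(u)\to1$ as
$|u|\to\infty$, the factors coming from different rows disappear in the
limit, and $P_D/\psi_{T_0}$ tends to
$P_{(\eta_1)}P_{(\eta_2)}P_{(\eta_3)}$. This product therefore lies in
the same span.

By the Pieri rule, the product is a combination of the $P_\mu$ with
$\mu\geq\eta$ in the dominance order, and $P_\eta$ occurs in it with a
non-zero coefficient. Inverting this triangular system, we get
\begin{equation}\label{eup}
P_\eta\in{\mathrm{span}}\{\phi_\gamma:\gamma\succeq\bar\eta\}.
\end{equation}
The $\phi_\gamma$ are linearly independent, so (\ref{elow}) and
(\ref{eup}) show that $P_\eta$ is a multiple of $\phi_{\bar\eta}$. The
factor is fixed by $\phi_{\bar\eta}(1,1,1)=1$.
\end{prf}

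\begin{thm}\label{tmain}
Let $0<q<1$, and let $\lambda,\mu,\nu$ be partitions such that $\mu$ has
at most three rows. Then $f^\nu_{\lambda\mu}(q,q^4)\geq0$. More
precisely, this number is zero unless $D=\nu/\lambda$ is a skew diagram
of size $|\mu|$ with columns of length at most three, and in that case
\[
f^\nu_{\lambda\mu}(q,q^4)=\frac{b_\nu}{b_\lambda b_\mu}\,
\frac{\|\Omega_D^{\bar\mu}\|^2}{P_\mu(1,1,1)}\,,
\]
where $\Omega_D^{\bar\mu}$ is the projection of $\Omega_D$ to the
isotypic component of $W(D)$ of highest weight $\bar\mu$.
\end{thm}
\begin{prf}
The structure constant vanishes unless $\lambda\subseteq\nu$ and
$|\nu/\lambda|=|\mu|$. Restrict (\ref{eskew}) to three variables. The
$P_\mu$ with more than three rows vanish, and the others remain linearly
independent. If $\nu/\lambda$ has a column of length greater than three,
the left-hand side is zero. Otherwise set $y_1y_2y_3=1$. By Proposition
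\ref{pid}, equation (\ref{eskew}) becomes an expansion of
$P_{\nu/\lambda}$ in the functions $\phi_{\bar\mu}$. By Theorem
\ref{tsph} and Corollary \ref{cpos}, the coefficients of this expansion
are $\|\Omega_D^{\bar\mu}\|^2$.
\end{prf}

\begin{corollary}
\
\begin{enumerate}
\item[(i)] For $0<q<1$, we have $f^\nu_{\lambda\mu}(q,q^4)\geq0$
whenever $\nu$ has at most four rows.
\item[(ii)] For $0<t<1$, we have $f^\nu_{\lambda\mu}(t^4,t)\geq0$
whenever $\mu$ has at most three columns or $\nu$ has at most four
columns.
\item[(iii)] The Jack structure constants are non-negative at
$\alpha=1/4$ if $\mu$ has at most three rows or $\nu$ has at most four
rows. The same holds at $\alpha=4$ with columns in place of rows.
\end{enumerate}
\end{corollary}
\begin{prf}
(i) The constant can be computed in four variables. There $P_\mu$ is
$(x_1x_2x_3x_4)^{\mu_4}$ times a Macdonald polynomial with at most three
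rows, and multiplication by $x_1x_2x_3x_4$ takes Macdonald polynomials
to Macdonald polynomials.

(ii) This follows from the theorem and (i) by the duality
\cite[VI.7]{M}
\[
f^{\nu'}_{\lambda'\mu'}(t,q)
=f^\nu_{\lambda\mu}(q,t)\,b_\lambda b_\mu/b_\nu.
\]

(iii) Let $q\to1$ in the theorem and in (i), and $t\to1$ in (ii).
\end{prf}

\section{Conclusions}
On the curve $t=q^4$, every structure constant with a factor of at most
three rows is, up to a positive factor, the squared length of a vector
in a representation of $U_v(E_6)$. The rank of the symmetric pair
$(E_6,F_4)$ limits the number of rows of this one factor. The other two
partitions only determine the representation, and they may be arbitrary.

The value $t=q^4$ enters through the length of a block, which produces
the shifts by $3$ and $4$ in the function $B$. The construction does not
extend as it stands to a factor with four rows, for which the
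corresponding symmetric pair does not exist. That case, in five or more
variables, and the case of general parameters are not settled here.

\appendix
\section{The minuscule poset of type $E_6$}
The poset $H$ is the minuscule poset of the $27$-dimensional
representation \cite{P,Ste}. We indicate how the properties used above
are read off from the table.

Any two elements whose colours are equal or adjacent are comparable.
This includes (H1). Fix a colour $i$, and call the elements of adjacent
colours its neighbours. Exactly two neighbours lie between two
consecutive elements of colour $i$. Exactly one lies below the first
such element, except for $i=1$, where there is none. Exactly one lies
above the last, except for $i=2$, where there is none.

Suppose that an ideal $I$ contains $m$ elements of colour $i$ and $a$
neighbours. Then
\[
(\wt(I),\alpha_i)=\delta_{i1}+a-2m.
\]
By the preceding description this number is $-1$, $0$ or $1$. It is $-1$
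exactly when $m\geq1$ and $I$ contains no neighbour above the $m$th
element of colour $i$, that is, when this element is maximal in $I$. It
is $1$ exactly when there is an $(m+1)$st element of colour $i$ and $I$
contains all neighbours below it, that is, when this element is minimal
outside $I$. This proves (H2).

By (H2), adding or removing an active element of colour $i$ acts on the
weight as the $i$th simple reflection. By (H1), an ideal is determined
by its weight. So the ideals of $H$, ordered by inclusion, form the
poset of weights of $L(\omega_1)$, with the usual order reversed.
Seshadri's standard monomial theorem \cite{Se}, see also \cite{P}, then
states that
\[
{\mathrm{ch}}\,L(k\omega_1)
=\sum_{I^1\subseteq\dots\subseteq I^k}e^{\wt(I^1)+\dots+\wt(I^k)}.
\]

\end{document}
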